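\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Hereditary single generation of von Neumann algebras}
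\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a von Neumann algebra with separable predual and no finite type I summand, for instance a separable II$_1$ factor. We prove that $M$ has a weakly dense $*$-subalgebra in which \emph{every} non-normal element is a single generator of $M$. In fact a generic pair of unitaries of $M$ generates such a subalgebra, isomorphic to $\C\F_2$, and this characterizes the algebras with no finite type I summand. This strengthens the single generation theorem of Gao, Kunnawalkam Elayavalli, Patchell and Tan, as well as the recent solution of the generator problem.
\end{abstract}
\maketitle

\section{Introduction}

Gao, Kunnawalkam Elayavalli, Patchell and Tan proved that a II$_1$ factor generated by countably many sequentially commuting Haar unitaries is singly generated \cite[Theorem A]{GKPT}, unifying results of \cite{Popa,GePopa,GeShen,Shen}. The commutation hypothesis has since been removed by OpenAI \cite{OAI}. They show that $W^*(P,u)=M$ for a generic unitary $u$ whenever $P\subset M$ is an irreducible inclusion of separable II$_1$ factors, and deduce that every von Neumann algebra with separable predual has a single generator. Here we show that the generator can be chosen so that the property of generating passes to every non-normal $*$-polynomial in it.

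To state the result, let $2\leq n\leq\infty$. For $u\in\cU(M)^n$, let $T\mapsto T(u)$ be the $*$-homomorphism $\C\F_n\to M$ sending the free generators to the $u_i$. We call $u$ \emph{hereditarily generating} if $T(u)$ generates $M$ for every $T\in\C\F_n$ with $TT^*\neq T^*T$. The unitary group $\cU(M)$ carries the strong topology.

\begin{main}\label{main}
Let $M\neq0$ be a von Neumann algebra with separable predual and let $2\leq n\leq\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ has no nonzero finite type I summand;
\item[(b)] there is a hereditarily generating tuple in $\cU(M)^n$;
\item[(c)] the hereditarily generating tuples form a dense $G_\delta$ subset of $\cU(M)^n$.
\end{enumerate}
For each such tuple $u$, the map $T\mapsto T(u)$ is injective.
\end{main}

Every separable II$_1$ factor, and more generally every $M$ as in (a), therefore has the following properties.
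\begin{enumerate}
\item There is a weakly dense $*$-subalgebra of $M$ in which an element generates $M$ if and only if it is not normal.
\item There is a $*$-strongly dense set of $x\in M$ such that $P(x,x^*)$ generates $M$ for every non-normal $P$ in the free $*$-algebra $\C\langle X,X^*\rangle$. In particular, every nonconstant polynomial in $x$ generates $M$.
\item The group $\cU(M)$ has a dense free subgroup in which any two noncommuting elements generate $M$ as a von Neumann algebra.
\end{enumerate}

Normal elements generate abelian algebras, so the restriction in (1) and (2) cannot be relaxed. The case $P=X$ of (2) contains the main theorem of \cite{GKPT}. To our knowledge, (1) and (2) are new even for the factors considered there. Item (3) is an analogue of the strongly dense free subgroups of Breuillard, Green, Guralnick and Tao \cite{BGGT}, with von Neumann generation in place of Zariski density. The theorem of \cite{OAI} is an ingredient of our proof, and we do not reprove it. For the factors of \cite{GKPT} it can be avoided; see Remark \ref{rem-sc}.

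Two difficulties separate Theorem \ref{main} from single generation. The element $T(u)$ cannot be perturbed at will, and the set of $T$ is uncountable, so one cannot intersect one generic set for each $T$. A main tool against both is the following statement, a special case of Proposition \ref{max-rank}.

\begin{prop*}
Let $(M,\tau)$ be a diffuse tracial von Neumann algebra, and let $\cP$ be a space of countable dimension of polynomials in finitely many unitary variables with coefficients in $M$. There is a norm dense set of tuples at which all members of $\cP$ simultaneously attain their maximal rank.
\end{prop*}

The proof of Theorem \ref{main} goes as follows. As in \cite{GeShen,Shen,GKPT}, generators are stored in a small corner. We prescribe $u$ on a projection of small trace by a piece of a matrix model, which we call a handle, after the joining of coset diagrams in \cite{Conder}. The handle forces an element of the $*$-algebra of $T(u)$ to vanish on a projection $p$, and it forces the compressions of two other elements to generate $pMp$. It remains to know that this kernel is exactly $p$, and that the translates of $p$ fill almost the whole space. These are two lower bounds on ranks. By the proposition, it is enough to check them on matrices, where Amitsur's theorem on generic matrices applies. A polynomial identity lets us choose handles with algebraic entries, so that countably many handles serve all $T$.

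\section{Preliminaries}

We say that $x$ \emph{generates} $M$ if the $*$-polynomials in $x$ without constant term are weakly dense in $M$. Their closure is an ideal of codimension at most one in the unital von Neumann algebra $W^*(x)$. So under condition (a), $x$ generates $M$ exactly when $W^*(x)=M$.

Until the proof of Theorem \ref{main}, $n\geq2$ is finite and $\cA=\C\F_n$. The degree of an element of $\cA$ is the largest length $|\gamma|$ of a word in its support. We write $\cB_T$ for the unital $*$-algebra generated by $T$; it is commutative exactly when $T$ is normal. Tuples are multiplied coordinatewise, and $\one=(1,\dots,1)$. Induction on word length gives the following locality principle for unitary tuples $u,u'$ and a vector $\xi$:
\begin{equation}\label{local}
\begin{gathered}
\text{if $u_i'\gamma(u)\xi=u_i\gamma(u)\xi$ for all $i$ and all $|\gamma|\leq R$,}\\
\text{then $\gamma(u')\xi=\gamma(u)\xi$ for all $|\gamma|\leq R$.}
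\end{gathered}
\end{equation}

In a tracial von Neumann algebra $(M,\tau)$, let $\rk x$ be the trace of the range projection of $x$. Rank is subadditive, does not increase under multiplication, and is lower semicontinuous in norm.

We quote the following result. The factor case is \cite[Theorem 1.2]{OAI}, and the reduction to factors is due to Willig \cite{Willig}.

\begin{thm}[\cite{OAI}]\label{oai}
Every type II$_1$ von Neumann algebra with separable predual is generated by two self-adjoint elements.
\end{thm}

We also use two classical facts; see \cite[\S1.4 and \S3.2]{Rowen}. By the Amitsur--Levitzki theorem, the standard polynomial of degree $2k$ vanishes on $\M_k(\C)$, but not on $\M_l(\C)$ for $l>k$. By Amitsur's theorem, $n$ generic $k\times k$ matrices generate a domain, whose ring of central quotients $\mathbb D_k$ is a division algebra of dimension $k^2$ over its center. Here $\mathbb D_k$ lies in $\M_k(L)$ and spans it over $L$, where $L$ is the field of rational functions in the matrix entries.

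Since $\F_n$ is residually finite, a nonzero element of $\cA$ is not identically zero on $U(k)^n$ once $k$ is large. The first two parts of the next lemma are standard.

\begin{lem}\label{amitsur}
\begin{enumerate}
\item If $S\in\cA$ is not identically zero on $U(k)^n$, then $S(c)$ is invertible on a dense open subset of $U(k)^n$.
\item Let $\cB\subset\cA$ be a unital $*$-subalgebra with $\cB(b)$ noncommutative for some $b\in U(k)^n$. For every prime $l\geq k$, we have $\cB(c)=\M_l(\C)$ on a dense open subset of $U(l)^n$.
\item If $0\neq S\in\cA$, then $S\cA S^*$ contains a non-normal element.
\end{enumerate}
\end{lem}

\begin{proof}
Evaluation at generic matrices maps $\cA$ into $\mathbb D_k$. In (1) the image of $S$ is nonzero, hence invertible, so its determinant is a nonzero regular function on $GL_k(\C)^n$. Such a function is nonzero on a dense open subset of $U(k)^n$.

In (2), let $Z$ be the center of $\mathbb D_l$. The $Z$-span $E$ of the image of $\cB$ is a noncommutative division subalgebra, and $\dim_ZE$ divides $l^2$. If this dimension were $l$, then $E=Z[x]$ for any $x\in E\setminus Z$, and $E$ would be commutative. So $E=\mathbb D_l$, and some $l^2$ elements of $\cB$ give a basis of $\M_l(L)$. Their determinant is again a nonzero regular function.

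For (3), parts (1) and (2) give $l\geq2$ and $c\in U(l)^n$ with $S(c)$ invertible and $\cA(c)=\M_l(\C)$. Then $S\cA S^*$ maps onto $\M_l(\C)$.
\end{proof}

\begin{lem}\label{correct}
Let $w$ be a unitary and $e$ a projection in $(M,\tau)$. There is a unitary $v\in M$ with $ve=e$ and $\|v-w\|_2^2\leq8\tau(e)$.
\end{lem}

\begin{proof}
Put $r=e\vee wew^*$. By finiteness, the partial isometry $ew^*$ extends to a unitary $w'$ of $rMr$. Take $v=(w'+1-r)w$.
\end{proof}

The next lemma, which is in the spirit of Haagerup's reduction method \cite{HJX}, will reduce Theorem \ref{main} to the tracial case. It does not provide a conditional expectation onto the subalgebra.

\begin{lem}\label{reduction}
Let $M$ have separable predual and no finite type I summand. Every finite tuple of unitaries of $M$ is a strong limit of unitary tuples, each contained in a unital von Neumann subalgebra of type II$_1$.
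\end{lem}

\begin{proof}
The finite summand of $M$ is of type II$_1$, so we may assume that $M$ is properly infinite. Let $\sigma$ be the modular group of a faithful normal state. The crossed product $C=M\rtimes_\sigma\R\subset M\bar\otimes B(L^2\R)$ is semifinite \cite{Takesaki}. It contains the operators $\pi(x)$, $x\in M$, given by $\pi(x)(t)=\sigma_{-t}(x)$. Let $\mathcal R$ be the hyperfinite II$_1$ factor and put $\cH=L^2\R\otimes L^2\mathcal R$.

Take finite projections $p_k\uparrow1$ in $C$. A unitary $e^{\ii h}\in C$ is the strong limit of $e^{\ii p_khp_k}$, and $(p_kCp_k+\C1)\bar\otimes\mathcal R$ is of type II$_1$. It therefore suffices to find isomorphisms $\theta_j:M\bar\otimes B(\cH)\to M$ with $\theta_j(\pi(u)\otimes1)\to u$ strongly for all $u\in\cU(M)$.

In a unital copy of $B(\ell^2)$ inside $M$, choose isometries $s_{j,k}$, $k\geq0$, such that $\sum_ks_{j,k}s_{j,k}^*=1$ and $s_{j,0}\to1$ strongly. Choose an orthonormal basis of $\cH$ whose vector of index $0$ is $\sqrt j\,1_{[0,1/j]}\otimes\hat1$. Taking matrix entries in this basis, put $\theta_j(X)=\sum_{k,l}s_{j,k}X_{kl}s_{j,l}^*$. Then
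\[
s_{j,0}^*\,\theta_j(\pi(u)\otimes1)\,s_{j,0}=j\int_0^{1/j}\sigma_{-t}(u)\,dt\longrightarrow u .
\]
So the unitaries $\theta_j(\pi(u)\otimes1)$ converge to $u$ weakly, and hence strongly.
\end{proof}

\section{Proofs of main results}

\subsection{Tuples of maximal rank}

For matrices, the next lemma follows by taking minors. Related results on the generic value of von Neumann rank appear in \cite{Jaikin,ACSY}.

\begin{lem}\label{zariski}
Let $(M,\tau)$ be tracial and let $P:\C^q\to M$ be a polynomial map. For every $r$, the set $S=\{s:\rk P(s)\leq r\}$ is Zariski closed.
\end{lem}

\begin{proof}
Let $Z$ be an irreducible component of the Zariski closure of $S$, and let $s_0\in Z$. Let $E_j\subset\C[Z]$ consist of the restrictions of polynomials of degree at most $j$, and put $d_j=\dim E_j$ and $d=\deg P$. Multiplication by $P$ is a bounded map of right $M$-modules
\[
P_j:E_j\otimes L^2M\to E_{j+d}\otimes L^2M .
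\]
As $S\cap Z$ is Zariski dense in $Z$, it contains $d_{j+d}$ points at which evaluation is injective on $E_{j+d}$. Evaluating there shows that the closed range of $P_j$ has $M$-dimension at most $rd_{j+d}$.

Let $e$ be the right support of $P(s_0)$ and let $\mathfrak m\subset\C[Z]$ be the ideal of $s_0$. Suppose $0\neq F\in E_j\otimes eL^2M$. By Krull's intersection theorem there is a largest $k\geq0$ with $F\in\mathfrak m^k\otimes eL^2M$. Modulo $\mathfrak m^{k+1}\otimes L^2M$ we have $PF=(1\otimes P(s_0))F\neq0$. So $P_j$ is injective on $E_j\otimes eL^2M$, which gives $d_j\rk P(s_0)\leq rd_{j+d}$. Since $d_j$ grows at most polynomially, $\liminf_jd_{j+d}/d_j=1$. Thus $s_0\in S$.
\end{proof}

\begin{prop}\label{max-rank}
Let $(M,\tau)$ be diffuse, let $e\in M$ be a projection, and put $G=\{v\in\cU(M):ve=e\}$. Let $\cP$ be a complex vector space of countable dimension of noncommutative polynomials in $v_1^{\pm1},\dots,v_n^{\pm1}$ with coefficients in $M$. For all $v$ in a norm dense subset of $G^n$,
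\[
\rk P(v)=\sup_{w\in G^n}\rk P(w)\qquad\text{for every }P\in\cP .
\]
\end{prop}

\begin{proof}
Fix linearly independent $P_1,\dots,P_d\in\cP$ and put $P_\alpha=\sum_k\alpha_kP_k$ for $\alpha\in\C^d$. Fix a rational number $r$. The set of $\alpha$ with $\sup_w\rk P_\alpha(w)>r$ is open, hence $\sigma$-compact. Let $K$ be a compact subset of it. The set
\[
O=\{v\in G^n:\rk P_\alpha(v)>r\text{ for all }\alpha\in K\}
\]
is norm open. By the Baire category theorem, it suffices to show that $O$ is norm dense.

Let $v^0\in G^n$. By compactness and lower semicontinuity, there are $\eta>0$ and tuples $w^1,\dots,w^q\in G^n$ of unitaries with finite spectrum such that
\begin{equation}\label{witness}
\max_\nu\rk P_\alpha(v^0w^\nu)>r+\eta\qquad(\alpha\in K).
\end{equation}
Let $\ell$ be the total number of occurrences of variables in fixed expressions for $P_1,\dots,P_d$, and choose $\kappa>0$ with $d\ell\kappa\leq\eta/2$. Write $w_i^\nu=e+\sum_j\lambda_{\nu ij}e_{\nu ij}$, where $(e_{\nu ij})_j$ is a finite partition of $1-e$ into projections of trace at most $\kappa$. For $\zeta=(\zeta_{\nu ij})\in(\C^\times)^N$ put
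\[
v_i(\zeta)=v_i^0\prod_{\nu=1}^q\Big(e+\sum_j\zeta_{\nu ij}e_{\nu ij}\Big).
\]
Changing one coordinate of $\zeta$ changes each $v_i(\zeta)^{\pm1}$ by an element of rank at most $\kappa$. So changing at most $d$ coordinates changes $\rk P_\alpha(v(\zeta))$ by at most $\eta/2$.

After multiplication by a monomial in $\zeta$, the function $P_\alpha(v(\zeta))$ is polynomial in $(\alpha,\zeta)$. By Lemma \ref{zariski}, the set $Z\subset\C^d\times(\C^\times)^N$ on which its rank is at most $r+\eta/2$ is defined by finitely many polynomial equations. Their coefficients lie in a countable field $\Bbbk$. Choose $\zeta\in\T^N$, as close to $(1,\dots,1)$ as we like, with coordinates algebraically independent over $\Bbbk$. We claim that $v(\zeta)\in O$.

Suppose that $\rk P_\alpha(v(\zeta))\leq r$ for some $\alpha\in K$. The field $\Bbbk(\alpha)$ has transcendence degree at most $d$ over $\Bbbk$. Hence some subtuple $\zeta_J$, omitting at most $d$ coordinates, is algebraically independent over $\Bbbk(\alpha)$. Setting the omitted coordinates equal to $1$ gives $(\alpha,\zeta_J,1)\in Z$. By independence, $(\alpha,\zeta_J',1)\in Z$ for every $\zeta_J'$. Changing the omitted coordinates once more, we obtain $\rk P_\alpha(v(\zeta'))\leq r+\eta$ for all $\zeta'\in\T^N$. This contradicts \eqref{witness}.
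\end{proof}

\subsection{Matrix models}

A matrix is called \emph{algebraic} if its entries are algebraic numbers, and a subspace is algebraic if its orthogonal projection is. For $a\in U(m_0)^n$, a subspace $V\subset\C^{m_0}$ and $m\geq m_0$, let
\[
X_m(a,V)=\{a'\in U(m)^n:a_i'|_V=a_i|_V\text{ for all }i\}.
\]
This is a translate of $U(m-\dim V)^n$, so it is a connected real analytic manifold. Consequently, a lower bound on the rank of an analytic matrix function holds on a dense open subset as soon as it holds at one point. If $a$ and $V$ are algebraic, the Cayley transform shows that algebraic points are dense. We embed $X_m(a,V)$ in $X_{m+1}(a,V)$ by $a'\mapsto a'\oplus\one$.

\begin{lem}\label{spread}
Let $\cB\subset\cA$ be a unital $*$-subalgebra. Let $a\in U(m_0)^n$, $V\subset\C^{m_0}$ and $\xi\in\C^{m_0}$, and put $D=(n+1)\dim V$. Suppose that $\cB(a)$ is noncommutative and $\dim\cB(a)\xi>2D$. If $l\geq m_0$ is prime and $m=l+D$, then $\dim\cB(a')\xi\geq m-2D$ on a dense open subset of $X_m(a,V)$.
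\end{lem}

\begin{proof}
Choose a $D$-dimensional subspace $V'\subset\C^m$ containing $V+\sum_ia_iV$, and extend each $a_i|_V$ to a unitary of $V'$. On $V'^\perp$, use a tuple $c$ with $\cB(c)=\M_l(\C)$, given by Lemma \ref{amitsur}. This is a point of $X_m(a,V)$ at which $\dim\cB(a')\geq l^2$. At the point $a\oplus\one$ we have $\dim\cB(a')\xi>2D$. So both inequalities hold on a dense open set.

For $a'$ in this set, write $\cB(a')\cong\bigoplus_j\M_{k_j}(\C)$. Then $l^2\leq\sum_jk_j^2\leq m\max_jk_j$. Hence there is an irreducible invariant subspace $Y$ of dimension at least $l^2/m\geq m-2D$. The space $\cB(a')\xi$ is too large to lie in $Y^\perp$. Its projection to $Y$ is therefore nonzero and invariant, so it is all of $Y$.
\end{proof}

We next construct a simple eigenvector whose eigenvalue equation involves only a small part of the model. The model is algebraic, even though $\cB$ need not be defined over the algebraic numb.

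\begin{lem}\label{eigenvector}
Let $\cB\subset\cA$ be a noncommutative unital $*$-subalgebra. There are an algebraic tuple $a\in U(m_0)^n$, an algebraic subspace $V\subset\C^{m_0}$, a unit vector $\xi$ and a self-adjoint $f\in\cB$ such that
\begin{enumerate}
\item $\gamma(a)\xi\in V$ whenever $|\gamma|\leq\deg f$;
\item $\ker f(a)=\C\xi$ and $f(\one)\neq0$;
\item $\dim\cB(a)\xi>2(n+1)\dim V$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{A periodic model.} Choose a self-adjoint $p\in\cB$ and an algebraic $b\in U(k)^n$ such that $p(b)$ is not scalar. Apply Lemma \ref{amitsur}(1) to $p-\lambda$ for each eigenvalue $\lambda$ of $p(b)$. This gives $w\in U(k)^n$ such that $p(b)$ and $p(bw)$ have disjoint spectra. The condition is open, so we may take the $w_i$ algebraic and of finite order. Write $w_i=\sum_{j=0}^{\rho-1}\omega^je_{ij}$, with $\omega=e^{2\pi\ii/\rho}$ and algebraic spectral projections $e_{ij}$.

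Let $s$ be the bilateral shift. On $\cH=\C^k\otimes\ell^2\Z$ consider the unitaries
\[
\beta_i=\sum_jb_ie_{ij}\otimes s^j .
\]
The Fourier transform turns $\beta_i$ into multiplication by $b_i(t)=b_i\sum_jt^je_{ij}$. For every $\lambda$, the Laurent polynomial $\det(p(b(t))-\lambda)$ is nonzero at $t=1$ or at $t=\omega$. So $p(\beta)$ has no eigenvectors. It follows that the vectors $p(\beta)^j\eta$, $j\geq0$, are linearly independent whenever $\eta\neq0$.

\emph{A polynomial identity.} Choose a prime $l>k$ and $c\in U(l)^n$ with $\cB(c)=\M_l(\C)$. The elements of $\cB$ that vanish on all of $U(k)^n$ form a $*$-ideal. Its image at $c$ is nonzero by the Amitsur--Levitzki theorem, and so is all of $\M_l(\C)$. Choose a self-adjoint $f_0$ in this ideal such that $f_0(c)$ is a rank one projection. Then $f_0(\beta)=0$ and $f_0(\one)=0$. Put $d=\deg f_0$.

\emph{A local perturbation.} Let $\cH_j$ be the space of vectors supported on the sites $-j,\dots,j$. Define a second tuple $\beta'$ on $\cH$ as follows. The sites $1,\dots,l$ carry $c\oplus\one$. The remaining sites, renumbered in order by $\Z$, carry $\beta$. Then $f_0(\beta')$ is a rank one projection. Also $\beta_i'$ and $\beta_i$ agree outside finitely many sites, so $\beta'=\beta v'$ for some $r$ and some $v'\in U(\cH_r)^n$. Here unitaries of $\cH_r$ are extended by the identity.

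Put $W=\cH_{r+d\rho}$, $V=\cH_{r+2d\rho}$ and $N=2(n+1)\dim V$. Each $\beta_i^{\pm1}$ moves sites by at most $\rho$. Thus for all $v\in U(\cH_r)^n$ and $|\gamma|\leq d$,
\[
\gamma(\beta v)W\subset V\qquad\text{and}\qquad\gamma(\beta v)|_{W^\perp}=\gamma(\beta)|_{W^\perp}.
\]
In particular the self-adjoint operator $f_0(\beta v)$ vanishes on $W^\perp$. Consider the following two open conditions on $v$:
\begin{itemize}
\item for every unit vector $\eta\in W$, the vectors $p(\beta v)^j\eta$, $0\leq j\leq N$, are linearly independent;
\item $f_0(\beta v)|_W$ has a simple nonzero eigenvalue.
\end{itemize}
The first holds at $\one$ and the second at $v'$. Join these points by a real analytic path $v(t)$, with $v(0)=\one$ and $v(1)=v'$. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues of $f_0(\beta v(t))|_W$ can be listed as real analytic functions $\lambda_j(t)$. Say $\lambda_1(1)=1$. The function $\lambda_1\prod_{j>1}(\lambda_1-\lambda_j)$ is nonzero at $1$, and hence at points arbitrarily close to $0$. So both conditions hold at some $v$, which we may take algebraic. Let $\lambda$ be a simple nonzero eigenvalue, with unit eigenvector $\xi\in W$, and put $f=f_0-\lambda$.

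\emph{Closing up.} Replace $\Z$ by $\Z/L\Z$ in the definition of $\beta$, obtaining $\beta^L$, and put $a=\beta^Lv$. The tuple $\beta^L$ is unitarily equivalent to a direct sum of tuples $b(t)$, so $f_0(\beta^L)=0$. For large $L$, the operator $f_0(a)$ therefore still vanishes on $W^\perp$, and its restriction to $W$ is unchanged. The vectors $\gamma(a)\xi$ for $|\gamma|\leq d$ and $p(a)^j\xi$ for $j\leq N$ are also unchanged. This proves (1)--(3).
\end{proof}

\begin{defn}\label{handle}
A \emph{handle} consists of an algebraic tuple $a\in U(m_0)^n$, an algebraic subspace $W\subset\C^{m_0}$, algebraic self-adjoint matrices $h_{i1},h_{i2}$ supported on $W$ for $1\leq i\leq n$, and integers $0\leq d\leq R$. Given a handle, we put
\[
V=\sum_{|\gamma|\leq R}\gamma(a)W,\qquad D=(n+1)\dim V,\qquad a(s)_i=a_ie^{\ii(s_1h_{i1}+s_2h_{i2})}
\]
for $s\in\R^2$. The handle \emph{fits} $T\in\cA$ if there are a unit vector $\xi\in W$ and self-adjoint $f,g_1,g_2\in\cB_T$, with $\deg f\leq d$ and $\deg g_j\leq R$, such that
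\begin{enumerate}
\item[(H1)] $\ker f(a)=\C\xi$ and $f(\one)\neq0$;
\item[(H2)] $h_{ij}\gamma(a)\xi=0$ for all $i,j$ and all $|\gamma|\leq d$;
\item[(H3)] $s\mapsto(\langle g_j(a(s))\xi,\xi\rangle)_{j=1,2}$ has invertible differential at $0$;
\item[(H4)] $\dim\cB_T(a)\xi>2D$.
\end{enumerate}
\end{defn}

There are only countably many handles. Conditions (H1) and (H4) imply that $\cB_T(a)$ is noncommutative, since otherwise it would preserve $\ker f(a)$. The same observation applies to Lemma \ref{eigenvector}. So Lemma \ref{spread} is available in both situations.

\begin{prop}\label{fit}
Every non-normal $T\in\cA$ is fitted by some handle.
\end{prop}

\begin{proof}
Apply Lemma \ref{eigenvector} to $\cB=\cB_T$, and call the result $a^0,V^0,\xi,f$. Put $X_m=X_m(a^0,V^0)$, $D^0=(n+1)\dim V^0$ and $d=\deg f$. By \eqref{local}, every $a\in X_m$ satisfies $f(a)\xi=0$ and $\gamma(a)\xi\in V^0$ for $|\gamma|\leq d$. For self-adjoint $g\in\cB$, consider the real analytic function $\phi_g(a)=\langle g(a)\xi,\xi\rangle$ on $X_m$. We first find $g_1,g_2$ with $d\phi_{g_1}\wedge d\phi_{g_2}\not\equiv0$ on $X_m$ for all large $m$.

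By Lemma \ref{spread}, for each $m$ there are $m'>m$ and $b_0,\dots,b_m\in\cB$ such that the vectors $b_j(a)\xi$ are linearly independent for some $a\in X_{m'}$. Their Gram determinant $\Delta_m$ is a polynomial in finitely many $\phi_g$. It vanishes on $X_m$, but not identically on $X_{m'}$.

In particular, some $\phi_{g_1}$ is nonconstant on some $X_{m_1}$. Choose $a^1\in X_{m_1}$ at which its differential is nonzero, and $m_2>m_1$ with $\Delta_{m_1}\not\equiv0$ on $X_{m_2}$. Suppose that $d\phi_{g_1}\wedge d\phi_g\equiv0$ on $X_{m_2}$ for every $g$. Then $\Delta_{m_1}$ is a function of $\phi_{g_1}$ on a neighborhood of $a^1$ in $X_{m_2}$. On the part of this neighborhood in $X_{m_1}$, the function $\phi_{g_1}$ takes all values near $\phi_{g_1}(a^1)$, and $\Delta_{m_1}$ vanishes. So $\Delta_{m_1}$ vanishes near $a^1$ in $X_{m_2}$, and hence identically, a contradiction. This gives $g_2$ for $m=m_2$, and therefore for all $m\geq m_2$.

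Fix $R\geq\max(d,\deg g_1,\deg g_2)$, and let $C$ be the number of words of length at most $2R$. Choose $m\geq m_2$ as in Lemma \ref{spread}, with $m-2D^0>2CD^0$. Each of the conditions
\[
\ker f(a)=\C\xi,\qquad\dim\cB(a)\xi\geq m-2D^0,\qquad(d\phi_{g_1}\wedge d\phi_{g_2})(a)\neq0
\]
holds on a dense open subset of $X_m$. For the first, note that it holds at $a^0\oplus\one$. Choose an algebraic $a$ satisfying all three, and put $W=\sum_{|\gamma|\leq R}\gamma(a)V^0$. The constant $D$ of Definition \ref{handle} is then at most $CD^0$. This gives (H1) and (H4).

Tangent vectors to $X_m$ at $a$ are given by curves $a_ie^{\ii th_i}$, with $h_i$ self-adjoint and zero on $V^0$. Choose two algebraic tangent vectors on which $d\phi_{g_1}\wedge d\phi_{g_2}$ is nonzero. The derivative of $\phi_{g_j}$ in the direction $h$ is a linear combination of the numbers $\langle h_i\gamma(a)\xi,\gamma'(a)\xi\rangle$ with $|\gamma|,|\gamma'|\leq R$. It is therefore unchanged when the $h_i$ are compressed to $W$. The compressions still vanish on $V^0\subset W$, so they satisfy (H2) and (H3).
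\end{proof}

\subsection{Single generation arguments}

Fix a handle. Consider the tuples $(T,\xi,F,G_1,G_2)$ in which $F,G_1,G_2$ are self-adjoint noncommutative $*$-polynomials, and $\xi$, $f=F(T)$, $g_j=G_j(T)$ satisfy Definition \ref{handle}. If we bound the degrees of $T,F,G_1,G_2$, these tuples form a locally closed subset of a finite-dimensional real vector space. Indeed, the conditions $\xi\in W$, $\|\xi\|=1$, $f(a)\xi=0$, (H2) and the degree bounds are closed, and the remaining conditions are lower bounds on ranks. We call a compact subset of such a set a \emph{fitted family}.

Locally closed sets are $\sigma$-compact. By Proposition \ref{fit}, there are thus \emph{countably many fitted families whose first coordinates $T$ are exactly the non-normal elements of $\cA$}.

\begin{prop}\label{corner}
Let $(M,\tau)$ be a type II$_1$ tracial von Neumann algebra with separable predual. Let $\cK$ be a fitted family, $u^0\in\cU(M)^n$ and $\ee>0$. There is $u\in\cU(M)^n$ with $\max_i\|u_i-u_i^0\|_2<\ee$ and the following property. For every $T$ occurring in $\cK$, there is a projection $q$ with $\tau(q)>1-\ee$ and $qMq\subset W^*(T(u))$.
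\end{prop}

\begin{proof}
We use the notation of Definition \ref{handle}. Choose a prime $l\geq m_0$ so large that $m=l+D$ satisfies $2D/m<\ee$ and $8D/m<\ee^2$. Write $M=\M_m(\C)\otimes M_0$, and regard $a\oplus\one$ as a tuple in $\M_m(\C)\subset M$. By Theorem \ref{oai}, $M_0$ is generated by self-adjoint elements $z_1,z_2$. We rescale them to have norm at most $\delta$, where $\delta>0$ is chosen below. Put
\[
y_i=\exp\big(\ii(h_{i1}\otimes z_1+h_{i2}\otimes z_2)\big),\qquad\hat a=(a\oplus\one)y .
\]
Let $e\in\M_m(\C)$ be the projection onto $V$, and let $G=\{v\in\cU(M):ve=e\}$. We will take $u=\hat av$ for a suitable $v\in G^n$. For a member of $\cK$, write $p_\xi=\xi\xi^*\otimes1$.

\emph{Identities valid for every $v$.} Each $y_i$ commutes with the projection onto any subspace of $\C^m$ containing $W$. By induction, the range of $\gamma(\hat a)p_\xi$ thus lies under the projection onto $\sum_{|\gamma'|\leq|\gamma|}\gamma'(a)W$. So \eqref{local} gives $\gamma(u)p_\xi=\gamma(\hat a)p_\xi$ for $|\gamma|\leq R$. By (H2) and \eqref{local}, this equals $\gamma(a\oplus\one)p_\xi$ when $|\gamma|\leq d$. Hence
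\begin{equation}\label{frozen}
f(u)p_\xi=0,\qquad p_\xi g_j(u)p_\xi=\xi\xi^*\otimes\Phi_j(z_1,z_2)\quad(j=1,2),
\end{equation}
where $\Phi_j$ is a noncommutative power series with scalar coefficients, obtained by expanding the exponentials. These series converge absolutely on every ball, uniformly over $\cK$. The linear part $L$ of $\Phi=(\Phi_1,\Phi_2)$ is the differential in (H3), and $L^{-1}$ is bounded over $\cK$.

\emph{Recovering the generators.} Write $L^{-1}(\Phi(x)-\Phi(0))=x+H(x)$, so that $H$ has only terms of degree at least two. For small $\delta$, uniformly over $\cK$, the map $H$ is $\frac12$-Lipschitz on pairs of operators of norm at most $2\delta$. The iteration
\[
x^{(0)}=0,\qquad x^{(k+1)}=L^{-1}(\Phi(z)-\Phi(0))-H(x^{(k)})
\]
then satisfies $\|x^{(k)}-z\|\leq2^{-k}\delta$, where pairs carry the maximum norm. It stays in $C^*(1,\Phi_1(z),\Phi_2(z))$. Thus
\begin{equation}\label{recover}
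W^*(\Phi_1(z),\Phi_2(z))=M_0 .
\end{equation}

\emph{Two rank estimates.} We claim that if $\delta$ is small enough, then for each member of $\cK$ there are finitely many $b_j\in\cB_T$ such that
\begin{equation}\label{ranks}
\begin{aligned}
\sup_{v\in G^n}\rk f(\hat av)&\geq1-\frac1m,\\
\sup_{v\in G^n}\rk\sum_jb_j(\hat av)\,p_\xi\,b_j(\hat av)^*&\geq1-\frac{2D}m .
\end{aligned}
\end{equation}
Suppose first that $z=0$. The first bound is attained at $v=\one$, by (H1). The second is attained at a tuple $v$ of scalar matrices, by Lemma \ref{spread}. A scalar matrix is bounded below on its support, so every element of $M$ close enough to it in norm has at least the same rank. Keep $v$ fixed, as well as the $*$-polynomials expressing the $b_j$ in terms of $T$. Both bounds then persist for nearby members of $\cK$ and all sufficiently small $\delta$. Compactness of $\cK$ proves the claim. Fix $\delta$ for which \eqref{recover} and \eqref{ranks} hold.

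\emph{The choice of $v$.} Lemma \ref{correct}, applied to $\hat a_i^*u_i^0$, gives $v^0\in G^n$ with
\[
\|\hat a_iv_i^0-u_i^0\|_2^2\leq8D/m<\ee^2 .
\]
The $*$-algebra generated by $\M_m(\C)$ and $y_1,\dots,y_n$ has countable dimension. Apply Proposition \ref{max-rank} to all polynomials with coefficients in this algebra. We obtain $v$, as close to $v^0$ as we like, at which all the suprema in \eqref{ranks} are attained. Choose it so that $u=\hat av$ satisfies $\|u_i-u_i^0\|_2<\ee$.

Now fix a member of $\cK$ and put $N=W^*(T(u))$. By \eqref{frozen} and the first bound in \eqref{ranks}, the kernel projection of $f(u)$ is exactly $p_\xi$. So $p_\xi\in N$. By \eqref{frozen} and \eqref{recover}, $p_\xi Mp_\xi\subset N$. The element $x=\sum_jb_j(u)p_\xi b_j(u)^*$ therefore satisfies $xMx\subset N$. Its support $q$ satisfies $qMq\subset N$, and $\tau(q)\geq1-2D/m>1-\ee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
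Assume first that $n$ is finite. The implication (c)$\Rightarrow$(b) is clear.

Let $u$ be hereditarily generating and let $z$ be a nonzero central projection. Then $T\mapsto T(u)z$ is injective. Otherwise its kernel would contain a non-normal $T$, by Lemma \ref{amitsur}(3), and $T(u)\in M(1-z)$ could not generate $M$. Taking $z=1$ proves the last assertion of the theorem. Moreover, $\cA$ maps onto arbitrarily large matrix algebras, so it satisfies no standard identity. Hence $Mz$ is not of type I$_k$ for any finite $k$. This proves (b)$\Rightarrow$(a).

Assume (a), and fix a metric inducing the topology of the Polish group $\cU(M)$. For a fitted family $\cK$, a unitary $w\in M$ and $\ee>0$, let $O(\cK,w,\ee)$ be the set of $u\in\cU(M)^n$ such that
\[
\operatorname{dist}\big(w,\ \cU(W^*(T(u)))\big)<\ee\quad\text{for every $T$ occurring in $\cK$.}
\]
By Kaplansky's density theorem, this distance is the infimum of the functions $\operatorname{dist}(w,e^{\ii H(T(u))})$, where $H$ runs over the self-adjoint $*$-polynomials. These functions are jointly continuous in $(T,u)$. Since $\cK$ is compact, $O(\cK,w,\ee)$ is open.

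To prove density, let $u^0\in\cU(M)^n$. By Lemma \ref{reduction}, we can approximate $(u^0,w)$ by unitaries $(u^1,w^1)$ in a type II$_1$ subalgebra $Q$. This algebra has separable predual, and so has a faithful normal tracial state $\tau$. The corresponding $2$-norm induces the strong topology on $\cU(Q)$. For any $\eta>0$, Proposition \ref{corner} gives $u\in\cU(Q)^n$ within $\eta$ of $u^1$ such that, for each $T$ in $\cK$, the algebra $W^*(T(u))$ contains a corner $qQq$ with $\tau(1-q)<\eta$. By Lemma \ref{correct}, $w^1$ is within $\sqrt{8\eta}$ in $2$-norm of a unitary of $qQq+\C1\subset W^*(T(u))$. Taking $\eta$ small shows that $O(\cK,w,\ee)$ is dense.

Intersect these sets over our countably many fitted families, a countable dense set of $w$, and rational $\ee>0$. The intersection is a dense $G_\delta$. It consists exactly of the $u$ with $W^*(T(u))=M$ for every non-normal $T$. This proves (c).

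Finally, an infinite sequence of unitaries is hereditarily generating if and only if each finite initial segment of length at least two is. This gives the case $n=\infty$.
\end{proof}

We now deduce items (1)--(3) of the introduction. For (1), take the image of $\C\F_2$ at a hereditarily generating pair.

For (2), let $\gamma_1,\gamma_2$ be the generators of $\F_2$. The elements $\gamma_j+\gamma_j^{-1}$ generate a free algebra, as one sees from the coefficients of the positive words of top degree. So $x=t(\operatorname{Re}u_1+\ii\operatorname{Re}u_2)$ has the required property whenever $t>0$ and $u$ is hereditarily generating. Every self-adjoint contraction is the real part of a unitary, so such elements $x$ are $*$-strongly dense. A nonconstant polynomial in $X$ is non-normal because $X^kX^{*k}\neq X^{*k}X^k$ for $k\geq1$.

For (3), take $n=\infty$ and note that a generic sequence is dense in $\cU(M)$. Two noncommuting elements of $\F_\infty$ generate a noncommutative $*$-algebra, which contains a non-normal element.

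\begin{remark}
The strong topology in (c) cannot in general be replaced by the norm topology. On $\ell^2\Z$, let $u_1$ be the shift and let $u_2=2P-1$, where $P$ projects onto the nonnegative sites. For $S=\frac12(\gamma_1(1+\gamma_2)+1-\gamma_2)$, the operator $S(u)=u_1P+1-P$ is Fredholm of index $-1$. So $\ker S(u')^*\neq0$ for all $u'$ close to $u$ in norm. By Lemma \ref{amitsur}(3) there is a non-normal $T\in S\cA S^*$. Both $T(u')$ and $T(u')^*$ vanish on this kernel, so $T(u')$ does not generate $B(\ell^2\Z)$.
\end{remark}

\begin{remark}\label{rem-sc}
For a II$_1$ factor $M$ we may take $Q=M$ in the proof, and Theorem \ref{oai} is then needed only for the amplifications $M^{1/m}$. Suppose that $M$ is generated by countably many sequentially commuting Haar unitaries. By the final remark of \cite{GKPT}, Shen's invariant $\mathcal G(M)$ vanishes. The scaling formula $\mathcal G(M^t)=t^{-2}\mathcal G(M)$ of \cite{DSSW} gives $\mathcal G(M^{1/m})=0$, so $M^{1/m}$ is singly generated by \cite{Shen}. For these factors, Theorem \ref{main} is therefore independent of \cite{OAI}.
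\end{remark}

\end{document}
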